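\documentclass[paper=a4, USenglish, numbers=noenddot]{scrartcl}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[USenglish]{babel}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newtheoremstyle{break}{}{}{\itshape}{}{\bfseries}{}{\newline}
 {\thmname{#1}\thmnumber{ #2}\thmnote{ (#3)}}
\newtheoremstyle{breakdef}{}{}{}{}{\bfseries}{}{\newline}
 {\thmname{#1}\thmnumber{ #2}\thmnote{ (#3)}}

\theoremstyle{breakdef}
\newtheorem{definition}{Definition}[section]
\theoremstyle{break}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{lem}[definition]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[definition]{Remark}

\DeclareMathOperator{\hol}{hol}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{Wild singularities, holonomy, \\ and infinite genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

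\begin{document}

\maketitle

\begin{abstract}
\noindent
Randecker proved that a translation surface with discrete singularities has infinite genus if its geodesic flow is recurrent in two directions and it has a wild singularity satisfying a condition on saddle connections called xossiness.

We give a short proof by showing that, in finite genus, recurrence makes the form $dz$ exact near every singularity. The proof uses no saddle connections and shows that xossiness can be omitted. As an application, we show that recurrence can be replaced by finite area.
\end{abstract}

A translation surface glued from finitely many polygons has only cone points as singularities. With infinitely many polygons, a singularity may be \emph{wild}: none of its punctured neighborhoods is a translation covering of a punctured disk. A well-known example is the surface of Chamanara \cite{Cha04}. The systematic study of such singularities was begun by Bowman and Valdez \cite{BV13}, and the book of Delecroix, Hubert, and Valdez \cite{DHV24} gives an account of the field.

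The familiar surfaces with an isolated wild singularity have infinite genus, although an example of Hooper and Randecker has genus $0$. Randecker found a dynamical explanation in \cite[Theorem~1]{Ran18}, see also \cite{Ran16}. If the singularities are discrete, the geodesic flow is recurrent in two directions, and some wild singularity $\sigma$ fulfills \emph{xossiness}, then the genus is infinite. Xossiness asks for arbitrarily short saddle connections from $\sigma$ to itself, each of which is missed by all sufficiently short saddle connections. We prove this theorem in the following stronger form.

\begin{thm}
 Let $X$ be a translation surface that satisfies the following conditions:
 \begin{enumerate}
  \item Some isolated singularity of $X$ is wild.
  \item The geodesic flow is recurrent in two nonparallel directions.
 \end{enumerate}
 Then the genus of $X$ is infinite.
\end{thm}

\noindent
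The two directions have to be read as nonparallel in \cite{Ran18} as well, see Remark~\ref{rem_directions}.

Randecker's proof is the only earlier one that we know. It constructs by induction arbitrarily large systems of disjoint saddle connections that do not separate the surface, and xossiness keeps this induction going. It then needs a separation criterion for systems of curves through a singularity, and a surgery that moves such a system off the singularity. Verifying xossiness is a further task, for which \cite[Sections~3 and~4]{Ran18} uses rotational components and immersion radii.

We argue in the opposite direction and only have to look at one curve at a time. If the genus is finite, then every simple closed curve near $\sigma$ separates the surface. A recurrent flow crosses a separating curve as much from left to right as from right to left, so the integral of $dz$ over the curve is $0$. Hence $dz$ has a primitive near $\sigma$. This immediately excludes short saddle connections from $\sigma$ to itself, which proves Randecker's theorem. Moreover, the primitive is a covering of a punctured disk, which proves Theorem~1.

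The last sentence of \cite{Ran18} leaves open whether finite area could take the place of recurrence. One additional argument, which plays no role in Theorem~1, shows that it can.

\begin{thm}
 Let $X$ be a translation surface of finite area whose singularities are discrete. If one of them is wild, then the genus of $X$ is infinite.
\end{thm}
\setcounter{thm}{0}

\noindent
Several ingredients have predecessors. Lemma~\ref{lem_short_paths} is \cite[Proposition~2.7]{Ran18} with the length of the path recorded. Testing for separation with a curve that joins two sides is classical and is also the method of \cite[Section~2]{Ran18}. The idea of playing a returning trajectory against separation comes from \cite[Lemma~2.9]{Ran18}, where it is applied to a saddle connection. On a compact surface, separating curves have holonomy $0$ by Stokes' theorem, and a link between recurrence and vanishing holonomy is known for $\mathbb{Z}$--covers from Hooper and Weiss \cite{HW12}. Finally, the passage from a primitive to a covering follows Biswas and P\'erez-Marco \cite[Section~2.1]{BPM10}, \cite[Lemma~I.2.2.3]{BPM15}. We include proofs of all these steps.

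Section~\ref{sec_basics} fixes the terminology. In Section~\ref{sec_criterion}, we show that an isolated singularity without holonomy nearby is not wild. Section~\ref{sec_separating} contains the two facts on separating curves. In Section~\ref{sec_main}, we deduce the main theorem, apply it to surfaces of finite area, and comment on the hypotheses.

\section{Basics on singularities and holonomy} \label{sec_basics}

Our definitions agree with those of \cite{Ran18}.

\begin{definition}[Translation surface and singularities]
 A \emph{translation surface} is a connected surface $X$ with a maximal atlas of charts to $\mathbb{C}$ whose transition maps are translations. We write $d$ for the flat path metric and $\overline{X}$ for the metric completion. A \emph{singularity} is a point of $\overline{X} \setminus X$. It is \emph{isolated} if it has a neighborhood that contains no other singularity. The singularities are \emph{discrete} if all of them are isolated.
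\end{definition}

\begin{definition}[Wild singularity] \label{def_wild}
 An isolated singularity $\sigma$ is \emph{wild} if it has no open neighborhood $U \subseteq \overline{X}$ for which there is a finite or infinite cyclic covering
 \[
  U \setminus \{\sigma\} \to \{ z \in \mathbb{C} : 0 < |z| < r \}, \qquad r > 0,
 \]
 that is a translation in charts.
\end{definition}

\begin{definition}[Recurrence]
 For $\theta \in S^1$, the \emph{geodesic flow} $F_\theta$ moves each point with unit speed in direction $\theta$ for as long as it stays in $X$. A point is \emph{recurrent} if its trajectory enters each of its neighborhoods at arbitrarily large times. The flow is \emph{recurrent} if almost every point is.
\end{definition}

\noindent
All paths and closed curves in $X$ are taken to be polygonal, with finitely many edges. The \emph{genus} of $X$ is the supremum of the numbers $g$ for which there are $g$ disjoint simple closed curves whose union has connected complement. Since $X$ is oriented, a simple closed curve has a left and a right side. Removing it from a connected open subset of $X$ that contains it leaves a connected set if and only if the two sides can still be joined there.

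The form $dz$ is the same in all charts. The \emph{holonomy} of a path $\gamma$ is $\hol(\gamma) = \int_\gamma dz$. Its absolute value is at most the length of $\gamma$, with equality for a straight segment.

Once a singularity $\sigma$ is fixed, we write
\[
 B_r = \{ x \in X : d(x,\sigma) < r \} .
\]
Every compact subset of $X$ is disjoint from $B_r$ for small $r$.

\begin{lem}[Short paths near a singularity] \label{lem_short_paths}
 Any two points $x,y \in B_r$ are joined by a path in $B_r$ of length less than $2r$.
\end{lem}

\begin{proof}
 Take $w \in X$ so close to $\sigma$ that $d(x,w)$ and $d(y,w)$ are less than $r - d(w,\sigma)$. Join $w$ to $x$ and to $y$ by paths shorter than $r - d(w,\sigma)$. Both stay in $B_r$ by the triangle inequality.
\end{proof}

\section{Criterion for a singularity not to be wild} \label{sec_criterion}

A covering as in Definition~\ref{def_wild} is in particular a primitive of $dz$. We show that, conversely, a primitive gives such a covering.

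\begin{prop}[Holonomy and wild singularities] \label{prop_criterion}
 Let $\sigma$ be an isolated singularity. If there is an $\epsilon > 0$ such that every simple closed curve in $B_\epsilon$ has holonomy $0$, then $\sigma$ is not wild.
\end{prop}

\begin{proof}
 We shrink $\epsilon$ until all other singularities have distance at least $\epsilon$ from $\sigma$.

 \emph{Step 1: The form $dz$ has a primitive $f \colon B_\epsilon \to \mathbb{C}$ with limit $0$ at $\sigma$.}
 After subdivision, a closed curve in $B_\epsilon$ is a closed walk in a finite embedded graph. It splits into simple closed curves and edges traversed back and forth, so its holonomy is $0$. Hence a primitive $f$ exists. By Lemma~\ref{lem_short_paths}, the set $f(B_r)$ has diameter at most $2r$ for $r \leq \epsilon$. So $f$ has a limit at $\sigma$, and we subtract this limit from $f$.

 \emph{Step 2: We have $|f(x)| = d(x,\sigma)$ for $x \in B_{\epsilon/2}$.}
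 Let $\delta = d(x,\sigma)$. No singularity is closer than $\delta$ to $x$. So for $|v| < \delta$, the straight segment from $x$ with holonomy $v$ exists and lies in $B_\epsilon$. We call its endpoint $x+v$. The map $v \mapsto x+v$ is a translation in charts, and $f(x+v) = f(x)+v$.

 A path from $x$ of length $l < \delta$ is the image under this map of a path of length $l$ starting at $0$. Thus its endpoint is $y = x+v$ with $|v| \leq l$, and
 \[
  d(x,y) \leq |v| = |f(y) - f(x)| \leq l .
 \]
 Taking the infimum over paths gives $|f(y)-f(x)| = d(x,y)$ whenever $d(x,y) < \delta$. Such points $y$ exist arbitrarily close to $\sigma$: for small $\eta > 0$, take a path shorter than $\delta + \eta$ from $x$ into $B_\eta$ and remove a final piece of length $\eta$. Letting $y$ tend to $\sigma$, we get $|f(x)| = \delta$.

 \emph{Step 3: For $r = \epsilon/4$, the map $f$ is a covering from $B_r$ to $D^\ast = \{ 0 < |z| < r \}$.}
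 Let $D \subseteq D^\ast$ be an open disk with center $w$ and radius $\rho < |w|/2$. For each $x \in B_r$ with $f(x) = w$, the open set $U_x = \{ x+v : |v| < \rho \}$ is mapped homeomorphically onto $D$, and it lies in $B_r$ by Step~2. Each $y \in B_r$ with $f(y) \in D$ belongs to exactly one $U_x$, namely the one with $x = y + (w - f(y))$. This point exists because $|w - f(y)| < |f(y)| = d(y,\sigma)$, and it lies in $B_r$ by Step~2. So $D$ is evenly covered.

 The covering is cyclic because $B_r$ is connected and $\pi_1(D^\ast) \cong \mathbb{Z}$. Hence $\sigma$ is not wild.
\end{proof}

\begin{rem}[Step 1 suffices under xossiness] \label{rem_xossiness}
 A saddle connection from $\sigma$ to itself is an open straight segment in $X$ that tends to $\sigma$ at both ends. If its length $l$ is less than $\epsilon$, then it lies in $B_\epsilon$ and $f$ changes along it by a vector of length $l > 0$. But $f$ tends to $0$ at both ends. So Step~1 already contradicts xossiness. Steps~2 and~3 are needed only to remove this hypothesis from Randecker's theorem.
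\end{rem}

\section{Holonomy of separating curves} \label{sec_separating}

The next two lemmas supply the hypothesis of Proposition~\ref{prop_criterion}. The first uses the genus and the second uses the flow.

\begin{lem}[In finite genus, curves near a singularity separate] \label{lem_separating}
 Let $X$ have finite genus and let $\sigma$ be a singularity. Then there is an $\epsilon > 0$ such that every simple closed curve in $B_\epsilon$ separates $X$.
\end{lem}

\begin{proof}
 Let $g$ be the genus and let $\alpha_1, \ldots, \alpha_g$ be disjoint simple closed curves with connected complement. For each $i$, choose a closed curve $\beta_i$ that crosses $\alpha_i$ once and misses the other $\alpha_j$. Choose $\epsilon$ so that $B_\epsilon$ is disjoint from these $2g$ curves.

 Suppose that $\gamma$ is a simple closed curve in $B_\epsilon$ and $X \setminus \gamma$ is connected. This set stays connected when we remove $\alpha_1, \ldots, \alpha_g$ one after another, because $\beta_i$ joins the two sides of $\alpha_i$. So the genus is at least $g+1$, a contradiction.
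\end{proof}

\begin{lem}[Recurrence and separating curves] \label{lem_flux}
 Let $\gamma$ be a simple closed curve that separates $X$. If $F_\theta$ is recurrent, then $\hol(\gamma)$ is a real multiple of $\theta$.
\end{lem}

\begin{proof}
 Rotate the charts so that $\theta$ points upward. Let $\gamma_+$ and $\gamma_-$ be the unions of the open edges of $\gamma$ along which $\Re z$ strictly increases and strictly decreases, respectively. The flow crosses $\gamma_+$ from right to left and $\gamma_-$ from left to right. If $\mu$ denotes the horizontal length $|\Re dz|$, then
 \[
  \Re \hol(\gamma) = \mu(\gamma_+) - \mu(\gamma_-) .
 \]

 The recurrent points form a flow-invariant set of full measure. By Fubini's theorem, $\mu$--almost every $x \in \gamma_+$ is therefore recurrent, and so it has a point $T(x)$ of first return to $\gamma$. The map $T$ is injective, as $x$ is recovered by flowing backward. We discard the finitely many $x$ for which $T(x)$ is a vertex. Each remaining trajectory returns transversally, since it could enter a vertical edge only through a vertex. It leaves $\gamma$ to the left, and as $\gamma$ separates, it also comes back from the left. Hence $T(x) \in \gamma_-$.

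 Near each such $x$, the map $T$ slides one edge to another along vertical segments, which preserves $\mu$. Together with injectivity, this gives $\mu(\gamma_+) \leq \mu(\gamma_-)$. Reversing the orientation of $\gamma$ gives the opposite inequality, so $\Re \hol(\gamma) = 0$.
\end{proof}

\section{The main theorem, an application, and notes on the hypotheses} \label{sec_main}

\begin{thm}[Recurrence and infinite genus] \label{thm_main}
 Let $X$ be a translation surface with an isolated wild singularity $\sigma$. If $F_{\theta_1}$ and $F_{\theta_2}$ are recurrent for two nonparallel directions $\theta_1, \theta_2$, then the genus of $X$ is infinite.
\end{thm}

\begin{proof}
 Suppose that the genus is finite. By Lemma~\ref{lem_separating}, there is an $\epsilon > 0$ such that every simple closed curve in $B_\epsilon$ separates $X$. By Lemma~\ref{lem_flux}, the holonomy of such a curve lies in $\mathbb{R}\theta_1 \cap \mathbb{R}\theta_2 = \{0\}$. By Proposition~\ref{prop_criterion}, the singularity $\sigma$ is not wild, a contradiction.
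\end{proof}

\noindent
This completes the proof of the main theorem, and we turn to surfaces of finite area. Poincar\'e recurrence does not apply to them directly, because a set of positive area may flow into a single singularity. This happens on the icicled surface of \cite[Example~5.5]{Ran18}. We show that it cannot happen in finite genus.

\begin{prop}[In finite genus, few trajectories end in a singularity] \label{prop_complete}
 Let $X$ have finite genus, let $\sigma$ be a singularity, and let $\theta \in S^1$. Then the points whose forward trajectory under $F_\theta$ reaches $\sigma$ in finite time form a set of area $0$.
\end{prop}

\begin{proof}
 Suppose not. Let $\theta$ point upward and take $\epsilon$ from Lemma~\ref{lem_separating}. We will find two simple closed curves in $B_\epsilon$ that cross exactly once. Then neither of them separates $X$, which is a contradiction.

 Choose countably many embedded compact horizontal segments in $B_\epsilon$ such that every vertical segment in $B_\epsilon$ meets one of them. For each such segment $I$, let $E(I)$ be the Borel set of points of $I$ whose forward trajectory reaches $\sigma$ without leaving $B_\epsilon$ and without returning to $I$. Every trajectory that reaches $\sigma$ has a final piece in $B_\epsilon$. This piece meets some $I$, and its last point on $I$ lies in $E(I)$. The trajectories through a null set of $I$ cover area $0$, so some $E(I)$ has positive length $4m$. Divide it, from left to right, into four parts $E_1, \ldots, E_4$ of length $m$. We call the forward trajectories of its points \emph{rays}. They are pairwise disjoint because they do not return to $I$.

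 Choose $r < \min\{\epsilon, m/2\}$ such that $B_r$ misses $I$, and pick $e_1 \in E_1$ and $e_3 \in E_3$. Follow their rays into $B_r$ and join them there by a path $p$ shorter than $m$, using Lemma~\ref{lem_short_paths}. After erasing loops, we have a simple arc $\alpha$ from $e_1$ to $e_3$.

 Flowing backward from an edge of $p$ to $I$ locally preserves horizontal length. So the starting points of the rays that meet $p$ form a set of length less than $m$. Hence there are $e_2 \in E_2$ and $e_4 \in E_4$ whose rays miss $p$, and therefore miss $\alpha$. Choose $r' < r$ such that $B_{r'}$ misses $\alpha$. Follow these two rays into $B_{r'}$, join them there, and erase loops. This gives a simple arc $\beta$ from $e_2$ to $e_4$ that is disjoint from $\alpha$.

 Both arcs meet $I$ only at their endpoints, and they do so from above. Thus a sufficiently thin rectangle in $B_\epsilon$ with upper side $I$ meets them only in $e_1, \ldots, e_4$. The endpoints of $\alpha$ and $\beta$ alternate along $I$, so we can close up $\alpha$ and $\beta$ by two arcs in this rectangle that cross exactly once.
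\end{proof}

\begin{thm}[Finite area and infinite genus] \label{thm_area}
 Let $X$ be a translation surface of finite area whose singularities are discrete. If one of them is wild, then the genus of $X$ is infinite.
\end{thm}

\begin{proof}
 Suppose that the genus is finite and let $\theta \in S^1$. The singularities form a discrete subset of a separable metric space, so there are countably many. A trajectory that ceases to exist after finite time converges to one of them. By Proposition~\ref{prop_complete} for $\theta$ and $-\theta$, the flow $F_\theta$ is defined for all time on an invariant set of full measure. It preserves the area, which is finite. The Poincar\'e recurrence theorem, applied to the time-one map and to each set in a countable base of the topology, shows that $F_\theta$ is recurrent. As $\theta$ was arbitrary, this contradicts Theorem~\ref{thm_main}.
\end{proof}

\noindent
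In \cite[Section~5]{Ran18}, this conclusion is obtained for essentially finite surfaces, that is, under the additional assumption that each singularity has only countably many rotational components. Theorem~\ref{thm_area} also covers the icicled surface, which is neither essentially finite nor recurrent in two nonparallel directions.

\begin{rem}[The directions must be nonparallel] \label{rem_directions}
 The nested cylinders of Hooper and Randecker \cite[Example~5.6]{Ran18} form a surface of genus $0$ and infinite area. Its only singularity is wild and fulfills xossiness, and the flow is recurrent in the two horizontal directions. So opposite directions cannot count as two, either here or in \cite{Ran18}. The core curves of the cylinders separate the surface and have nonzero horizontal holonomy, which is exactly what Lemma~\ref{lem_flux} allows.
\end{rem}

\end{document}
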